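\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A short proof of formality for the PSM morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo, Felder and Willwacher showed that the $L_\infty$-morphism
of cyclic chains coming from the $S^1$-equivariant Poisson Sigma Model
(PSM) is a quasi-isomorphism when read as a map from multivector fields
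to an extended complex of cyclic cochains. We give a simpler proof,
which uses neither spectral sequences nor the
Hochschild--Kostant--Rosenberg theorem. In a suitable normal form the
extended complex has constant coefficients, and the theorem comes down
to a count of dimensions.
\end{abstract}
\maketitle

\section{Introduction and Structure}
This section describes the result and the idea of the proof.
The definitions are collected in Part I.

\subsection{Big picture}
Let $M$ be a manifold of dimension $d\geq 1$ with a volume form
$\Omega$. Write $A=C^\infty(M)$ and let $T^\bullet$ be the space of
multivector fields. With a variable $v$ of degree $2$, the Schouten
bracket and the differential $v\dv$ make $\g=T^{\bullet+1}[v]$ a
differential graded Lie algebra (dgla).

Cattaneo and Felder \cite{cafe} obtained from the Poisson Sigma Model
a morphism $\mV_{PSM}$ of $L_\infty$-modules over $\g$. It maps negative
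cyclic chains to multivector fields, and it is not a quasi-isomorphism.
Cattaneo, Felder and Willwacher \cite{cfw} exchanged the roles of the
chain and of one argument from $\g$. This gives a map
\[
 \mV^*_{PSM}\colon T^\bullet[v]\longrightarrow E^\bullet[u]
\]
from the adjoint module to a complex of multidifferential operators
with values in differential forms. Their main theorem, which we reprove
as Theorem \ref{thm:main}, says that $\mV^*_{PSM}$ is a
quasi-isomorphism of $L_\infty$-modules.

\subsection{The known proof}
The proof in \cite{cfw}, the only one we know of, passes through the
Hochschild complex $C^\bullet(A,\Omega^d)$. A spectral sequence for the
order of differentiation in the first argument computes the cohomology
of $E^\bullet$ with respect to the de Rham differential. A second one,
in the form of a lemma on double complexes, compares $E^\bullet$ with
$C^\bullet(A,\Omega^d)$. The cohomology of the latter is then taken from
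the Hochschild--Kostant--Rosenberg (HKR) theorem for multidifferential
operators, for which see \cite{vey,cgd,dwl,kontsevich,desw}.

\subsection{The present proof}
We set $u=0$ and compare $T^\bullet$ with $E^\bullet$ directly.
Two observations replace the three steps above.
\begin{enumerate}
\item Write each operator as a sum of total derivatives of operators
that do not differentiate their first argument. Then the differential
does not act on the coefficient functions. Locally $E^\bullet$ is
simply a tensor product, so there is no need to filter it.
\item The only factor whose cohomology is not obvious is connected to a
complex with one-dimensional cohomology by $d$ short exact sequences.
Each of them at most doubles the dimension of the cohomology. So there
are at most $2^d$ independent classes, and the constant multivector
fields already supply that many.
\end{enumerate}

\subsection{What is taken from earlier work}
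The one theorem we quote is the construction of $\mV_{PSM}$
(Proposition \ref{prop:CF}). It defines the map under study and is also
the starting point of \cite{cfw}. No result proved in \cite{cfw} is
used. The construction in \cite{cafe} is carried out on $\R^d$, while
\cite{cfw} take the morphism as given on $M$. We do the same: our proof
works on every $M$, and we add nothing about how to globalize the
construction.

The tools are classical. Observation (1) is integration by parts, as in
the Spencer resolution of the top forms; compare
\cite[Section 2]{wc}. Reading local Hochschild cochains as polynomial
group cochains, and gluing by a partition of unity, goes back at least
to Cahen, Gutt and De Wilde \cite{cgd}. The exact sequences in (2) are
the usual change of rings sequences for $\mathrm{Ext}$ over a polynomial
ring. Our contribution is to combine these into a direct proof.

\subsection{Organisation of the paper}
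Part I introduces the modules and computes the cohomology of
$E^\bullet$. Part II proves the theorem. Its last subsection, which is
not needed for the theorem, recovers the comparison with formality on
cyclic chains. The appendix matches our conventions with those of
\cite{cfw}.

\section{Part I: The complexes}
We work over $\R$; complex coefficients make no difference. The
variables $u$ and $v$ have degree $2$. The spaces $T^\bullet$ and
$E^\bullet$ are bounded below, so in each degree polynomials and power
series with coefficients in them are the same thing.

\subsection{Multivector fields (dgla and module)}
Let $T^k=\Gamma(\wedge^kTM)$, and define the divergence by
$\iota_{\dv\gamma}\Omega=\rd\iota_\gamma\Omega$. Let $S$ be the
symmetric coalgebra on $\g[1]=T^{\bullet+2}[v]$, with counit
$\varepsilon$ and coproduct $w\mapsto\sum w'\otimes w''$. The
differential and the bracket of $\g$ form a map $q\colon S\to\g[1]$
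of degree one, and hence a coderivation
\begin{equation}\label{eq:Q}
 Qw=\sum(-1)^{|w'|}\,w'\cdot q(w'').
\end{equation}

An $L_\infty$-module over $\g$ is a graded space $N$ with a degree one
map $P_N\colon S\to\End(N)$ such that
$P_N(Qw)+\sum(-1)^{|w'|}P_N(w')P_N(w'')=0$. Its differential is
$P_N(1)$. A morphism from $N$ to $N'$ is a degree zero map
$f\colon S\to\Hom(N,N')$ such that
\begin{equation}\label{eq:mor}
 f(Qw)+\sum(-1)^{|w'|}f(w')P_N(w'')=\sum P_{N'}(w')f(w'').
\end{equation}
It is called a quasi-isomorphism if the chain map $f(1)$ is one.

The adjoint module is $T^\bullet[v]$ with $\ad(w)x=q(w\cdot x)$.
The differential and the bracket are $v$-linear, so
\begin{equation}\label{eq:vlin}
 q(w\cdot vx)=v\ad(w)x .
\end{equation}
Note that $x\mapsto vx$ has degree zero as a map $T^\bullet[v]\to\g[1]$.

\subsection{Cyclic chains (module)}
The normalized Hochschild chains $C_n(A)=A\otimes(A/\R)^{\otimes n}$
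are placed in degree $-n$. They carry Connes' operator $B$ and the
differential
\[
 b(a_0,\dots,a_n)=\sum_{j=0}^{n-1}(-1)^j(a_0,\dots,a_ja_{j+1},\dots,a_n)
 +(-1)^n(a_na_0,a_1,\dots,a_{n-1}).
\]
Normalized multidifferential Hochschild cochains act on
$(C_\bullet(A)[u],b+uB)$. Pull this action back along Kontsevich's
morphism \cite{kontsevich}, and then along the map
$\g\to T^{\bullet+1}$ that sets $v=0$. The result is a $u$-linear
$L_\infty$-module structure $P$ over $\g$ with
\begin{equation}\label{eq:P}
 P(1)=b+uB,\qquad P(w\cdot vx)=0 .
\end{equation}

\subsection{The extended complex $E^\bullet$ (module)}
\begin{defi}
Let $E^{n,p}$ be the space of linear maps
$\lambda\colon C_n(A)\to\Omega^p(M)$ that are differential operators in
each of $a_0,\dots,a_n$. We give it degree $n+p-d$ and put
$E^\bullet=\bigoplus E^{n,p}$. The elements of $E^\bullet[u]$ are viewed
as $u$-linear maps $C_\bullet(A)[u]\to\Omega^\bullet(M)[u]$. The
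$L_\infty$-module structure on $E^\bullet[u]$ is
\begin{equation}\label{eq:O}
 O(w)\lambda=\varepsilon(w)\,\rd\circ\lambda
 -(-1)^{|\lambda|(|w|+1)}\lambda\circ P(w).
\end{equation}
\end{defi}

At $u=0$ the differential $O(1)$ becomes
$D\lambda=\rd\circ\lambda-(-1)^{|\lambda|}\lambda\circ b$.
For $\gamma\in T^k$ define $h(\gamma)\in E^{k,d}$ by
\[
 h(\gamma)(a_0,\dots,a_k)
 =\frac1{k!}\,a_0\,\gamma(\rd a_1,\dots,\rd a_k)\,\Omega .
\]

\begin{prop}\label{prop:h}
The map $h\colon(T^\bullet,0)\to(E^\bullet,D)$ is a quasi-isomorphism.
\end{prop}

We first count dimensions. Let $W^n$ be the space of polynomials in
$\xi_1,\dots,\xi_n\in\R^d$ that vanish whenever one of the $\xi_j$ is
zero. These are the normalized polynomial cochains of the group $\R^d$,
with differential
\begin{multline}\label{eq:delta}
 \delta c(\xi_1,\dots,\xi_{n+1})=c(\xi_2,\dots,\xi_{n+1})
 +\sum_{j=1}^n(-1)^jc(\dots,\xi_j+\xi_{j+1},\dots)\\
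 +(-1)^{n+1}c(\xi_1,\dots,\xi_n).
\end{multline}
The alternating multilinear forms make up a subspace
$\Lambda\subset W$ of dimension $2^d$.

\begin{lemma}\label{lem:count}
The inclusion $(\Lambda,0)\to(W,\delta)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For multilinear $c$ the sum \eqref{eq:delta} telescopes to zero.
Antisymmetrization fixes $\Lambda$. It kills every $\delta c$, because
each middle term is symmetric in two variables and the two outer terms
cancel after a cyclic permutation. Thus $\Lambda$ injects into the total
cohomology $H(W)$, and it suffices to show $\dim H(W)\leq 2^d$.

For $0\leq i\leq d$ let $W_i$ consist of the normalized cochains
$c(y;\xi_1,\dots,\xi_n)$ that also depend polynomially on the first $i$
coordinates of a point $y\in\R^d$. The group acts on $y$ by translation:
the differential is \eqref{eq:delta} with its first term replaced by
$c(y+\xi_1;\xi_2,\dots,\xi_{n+1})$. Then $W_0=W$.

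On $W_d$ the operator
\[
 (sc)(y;\xi_1,\dots,\xi_{n-1})=c(0;y,\xi_1,\dots,\xi_{n-1})
\]
satisfies $s\delta+\delta s=1$ in positive degrees. Indeed, the first
term of $s\delta c$ is $c$, and the others are the terms of
$-\delta sc$. A cocycle of degree zero is translation invariant, hence
constant. So $\dim H(W_d)=1$. Finally, the short exact sequence of
complexes
\[
 0\longrightarrow W_{i-1}\longrightarrow W_i
 \xrightarrow{\ \p/\p y_i\ }W_i\longrightarrow0
\]
gives exact sequences $H^{n-1}(W_i)\to H^n(W_{i-1})\to H^n(W_i)$.
Therefore $\dim H(W_{i-1})\leq2\dim H(W_i)$, and $\dim H(W_0)\leq2^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:h}]
Let $K=\R[\eta_1,\dots,\eta_d]\otimes\wedge(\theta^1,\dots,\theta^d)$,
with $\eta^\alpha\theta^I$ in degree $|I|-d$ and with multiplication by
$\sum\eta_i\theta^i$ as differential. Up to a shift, it is the tensor
product of the $d$ complexes $\R[\eta_i]\to\R[\eta_i]\theta^i$, whose
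cohomologies are the lines $\R\theta^i$. By Lemma \ref{lem:count} and
the K\"unneth formula,
\[
 h_0\colon\Lambda\to K\otimes W,\qquad
 c\mapsto\theta^1\cdots\theta^d\otimes c,
\]
is a quasi-isomorphism. Fix a contracting homotopy $\sigma$ of its cone.

Let $U$ be a chart in which $\Omega=\rd x^1\cdots\rd x^d$; such charts
cover $M$. A polynomial $c\in W^n$ defines an operator $\hat c$ by the
rule $\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n}\mapsto
\p^{\alpha_1}a_1\cdots\p^{\alpha_n}a_n$. Consider the map
\begin{equation}\label{eq:normal}
 f\otimes\eta^\alpha\theta^I\otimes c\ \longmapsto\
 \p^\alpha\bigl(f\,a_0\,\hat c(a_1,\dots,a_n)\bigr)\,\rd x^I .
\end{equation}
The right side equals
$f\,(\p^\alpha a_0)\,\hat c(a_1,\dots,a_n)\,\rd x^I$ plus terms of lower
order in $a_0$. By induction on that order, \eqref{eq:normal} is a
support preserving bijection from $C_c^\infty(U)\otimes K\otimes W$ onto
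the elements of $E^\bullet$ with compact support in $U$.

In this form $\lambda\mapsto\rd\circ\lambda$ is multiplication by
$\sum\eta_i\theta^i$. Composition with $b$ replaces $\hat c$ by
\[
 a_1\hat c(a_2,\dots,a_{n+1})
 +\sum_{j=1}^n(-1)^j\hat c(\dots,a_ja_{j+1},\dots)
 +(-1)^{n+1}\hat c(a_1,\dots,a_n)a_{n+1},
\]
which is $\widehat{\delta c}$ by the Leibniz rule. So $D$ is the
differential of $K\otimes W$, where $W^n$ is given the differential
$(-1)^{n+1}\delta$; this sign does not affect the first paragraph.
Identifying constant multivector fields with $\Lambda$, we also have
$h=1\otimes h_0$. In particular $h$ is a chain map.

Now let $A$ act on $E^\bullet$ by
$(f\lambda)(a_0,\dots,a_n)=\lambda(fa_0,a_1,\dots,a_n)$. Both $D$ and
$h$ are $A$-linear. Take a locally finite partition of unity $(\rho_m)$
with compact supports in charts as above. If $z$ is a cocycle in the
cone of $h$, so is each $\rho_mz$. Hence $z$ is the coboundary of the
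locally finite sum $\sum_m(1\otimes\sigma)(\rho_mz)$, each term being
computed in its own chart.\footnote{If $z$ has bounded order, then so
does this sum, since $\sigma$ is only applied to one finite-dimensional
subspace. So it does not matter whether orders are required to be
bounded globally or only locally.} The cone of $h$ is therefore acyclic.
\end{proof}

\section{Part II: The PSM morphism is a quasi-isomorphism}

\subsection{The original morphism}
We quote the following part of the main theorem of \cite{cafe}.

\begin{prop}[Cattaneo--Felder]\label{prop:CF}
Let $M=\R^d$ with its standard volume form. The Feynman graphs of the
equivariant Poisson Sigma Model define a $u$-linear multidifferential
morphism of $L_\infty$-modules over $\g$,
\[
 \mV_{PSM}\colon(C_\bullet(A)[u],P)\longrightarrow(T^{-\bullet}[u],\dv),
\]
with trivial action on the target. For $\gamma\in T^k$ and $\ell\geq0$,
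\[
 \mV_{PSM}(v^{\ell+1}\gamma)(a_0,\dots,a_n)
 =\pm\frac{u^{\ell+k-n}}{n!}\;
 \gamma\,\lrcorner\,(a_0\,\rd a_1\cdots\rd a_n)
\]
if $n\leq k$, and the left side is zero if $n>k$. Here $\lrcorner$ is
contraction, and the sign depends only on the degrees.
\end{prop}

Contraction with $\Omega$ turns $\dv$ into $\rd$. So we may regard
$\mV_{PSM}$ as the degree zero map
\[
 F\colon S\to E^\bullet[u],\qquad
 F(w)(a)=\iota_{\mV_{PSM}(w)(a)}\Omega .
\]
The morphism equation (see the appendix) and the lowest order term of
the displayed formula then read
\begin{align}
 F(Qw)&=\sum O(w')F(w''),\tag{F1}\label{F1}\\
 F(v^{\ell+1}\gamma)&\equiv\pm u^\ell h(\gamma)\pmod{u^{\ell+1}}.
 \tag{F2}\label{F2}
\end{align}
These conditions make sense on any $M$, and they are all we use.

\subsection{The reinterpreted morphism}
For a degree zero map $F\colon S\to E^\bullet[u]$ put
\[
 F^*(w)\,x=F(w\cdot vx),\qquad w\in S,\quad x\in T^\bullet[v].
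\]
For the map $F$ above this is the definition of $\mV^*_{PSM}$ in
\cite{cfw}.

\begin{thm}\label{thm:main}
Let $M$ be any manifold with a volume form, and let $F$ satisfy
\eqref{F1} and \eqref{F2}. Then $F^*\colon T^\bullet[v]\to E^\bullet[u]$
is a quasi-isomorphism of $L_\infty$-modules over $\g$. In particular
this holds for $\mV^*_{PSM}$.
\end{thm}

\begin{proof}
We evaluate \eqref{F1} on $w\cdot vx$, whose coproduct is
\[
 \sum w'\otimes(w''\cdot vx)
 +\sum(-1)^{|w''||x|}(w'\cdot vx)\otimes w'' .
\]
By \eqref{eq:Q} and \eqref{eq:vlin},
\[
 Q(w\cdot vx)=Qw\cdot vx+\sum(-1)^{|w'|}\,w'\cdot v\ad(w'')x .
\]
By \eqref{eq:P} and \eqref{eq:O}, $O(w'\cdot vx)=0$. So \eqref{F1}
becomes
\[
 F^*(Qw)x+\sum(-1)^{|w'|}F^*(w')\ad(w'')x=\sum O(w')F^*(w'')x ,
\]
which is the morphism equation \eqref{eq:mor}.

By \eqref{F2}, the chain map $F^*(1)$ sends the subcomplex
$v^\ell T^\bullet[v]$ to $u^\ell E^\bullet[u]$. On successive quotients
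it induces $h\colon(T^\bullet,0)\to(E^\bullet,D)$, up to a sign in each
degree. By Proposition \ref{prop:h} and the five lemma,
$T^\bullet[v]/(v^\ell)\to E^\bullet[u]/(u^\ell)$ is a quasi-isomorphism
for every $\ell$. The subcomplexes we divided by vanish in degrees below
$2\ell-d$. Taking $\ell$ large shows that $F^*(1)$ is an isomorphism on
cohomology in each degree.
\end{proof}

\subsection{Relation to formality on cyclic chains}
Formality on cyclic chains was conjectured by Tsygan \cite{tsygan} and
proved in \cite{dtt,willwacher}. In \cite{cfw} the theorem is compared
with the dual of that statement, pulled back to $\g$. The dual statement
says that the following two modules are quasi-isomorphic.

The first is $C^\bullet(A,\Omega^d)[u]$, with the structure transposed
from cyclic chains by integration over $M$. The second is
$VT^\bullet[v]$, the dual of the differential forms with their Lie
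derivative action. Using $\Omega$ we write it as the complex
$(T^\bullet[v],v\dv)$, on which $x\in\g[1]$ acts by
$\nu\mapsto-\{x_0,\nu\}-\dv x_0\wedge\nu$. Here $x_0=x|_{v=0}$, and
\[
 \{x,y\}=\dv(x\wedge y)-\dv x\wedge y-(-1)^{|x|}x\wedge\dv y
\]
is the Schouten bracket up to sign. In this notation $q(x)=v\dv x$ and
$q(x\cdot y)=-\{x,y\}$.

The next proposition shows that these two modules are quasi-isomorphic
if and only if $T^\bullet[v]$ and $E^\bullet[u]$ are. As in \cite{cfw},
the comparison is one of modules over $\g$. Put
\[
 E'=\bigoplus_{p<d}E^{\bullet,p}\ \oplus\ \rd\circ E^{\bullet,d-1}.
\]

\begin{prop}\label{prop:compare}
\leavevmode
\begin{enumerate}
\item $E'[u]$ is an acyclic submodule of $E^\bullet[u]$, with quotient
$C^\bullet(A,\Omega^d)[u]$.
\item $VT^\bullet[v]$ is $L_\infty$-isomorphic to the adjoint module
$T^\bullet[v]$.
\end{enumerate}
\end{prop}

The isomorphism in (2) is the exponential found in \cite{cfw}. We verify
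it by conjugation, as is usual for Cartan homotopies \cite{fm}.

\begin{proof}
(1) By \eqref{eq:O}, $E'[u]$ is a submodule. Under \eqref{eq:normal},
$E'$ corresponds to $C_c^\infty(U)\otimes K'\otimes W$, where
$K'\subset K$ is spanned by all monomials except
$\theta^1\cdots\theta^d$. The complex $K'$ is acyclic. The partition of
unity argument above shows that $(E',D)$ is acyclic, and filtering by
powers of $u$ shows that $E'[u]$ is acyclic. The remaining monomial
corresponds to the operators $a_0\phi(a_1,\dots,a_n)$ with
$\phi\in C^n(A,\Omega^d)$, so these form a complement to $E'$. Exact top
forms with compact support integrate to zero, so the induced structure
on the quotient is the transposed one.

(2) The space $\Hom(S,T^\bullet[v,v^{-1}])$ is a graded commutative
algebra under convolution. It has the derivation
$\p f=-(-1)^{|f|}f\circ Q$ and the second order operator $\dv$. For an
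even element $Y$ with $Y(1)=0$ we therefore have
\[
 e^{Y/v}(\p+v\dv)e^{-Y/v}
 =\p+v\dv-\{Y,\cdot\}
 -\tfrac1v\bigl(\p Y+v\dv Y-\tfrac12\{Y,Y\}\bigr).
\]
Let $X$ be the projection of $S$ onto its generators $T^\bullet[v]$, and
let $X_0=X|_{v=0}$. The formulas for $q$ say that
$\p X=-v\dv X+\frac12\{X,X\}$ and $\p X_0=\frac12\{X_0,X_0\}$.
For $Y=X$ and $Y=X_0$ the right side is thus
\[
 \p+v\dv-\{X,\cdot\}
 \qquad\text{and}\qquad
 \p+v\dv-\{X_0,\cdot\}-\dv X_0 .
\]
These operators are $\p$ plus convolution with the structure maps of
$T^\bullet[v]$ and of $VT^\bullet[v]$, respectively. Multiplication by
$e^{(X-X_0)/v}$ carries the second to the first, which is
\eqref{eq:mor}. Neither this element nor its inverse involves negative
powers of $v$.
\end{proof}

\begin{rem}
In Theorem \ref{thm:main} it is enough to know \eqref{F2} modulo
$E'[u]$. Indeed, by Proposition \ref{prop:compare}(1) the last paragraph
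of the proof can be applied to $T^\bullet[v]\to(E^\bullet/E')[u]$
instead. So only the part of $F(v^{\ell+1}\gamma)$ of top form degree
matters, and this is the part used in \cite{cfw}.
\end{rem}

\appendix
\section{Signs and conventions}
All signs follow the Koszul rule. In particular, convolution is
\[
 (f*g)(w)=\sum(-1)^{|g||w'|}f(w')g(w''),
\]
and \eqref{eq:mor} reads $\p f+P_{N'}*f=f*P_N$.

Here is the passage from Proposition \ref{prop:CF} to \eqref{F1}.
The target of $F(w)$ has the structure map $\varepsilon(w)\rd$, so
\eqref{eq:mor} says
\[
 F(Qw)=\rd\circ F(w)-\sum(-1)^{|w'|}F(w')\circ P(w'').
\]
On the other hand, \eqref{eq:O} gives
\[
 \sum O(w')F(w'')
 =\rd\circ F(w)-\sum(-1)^{|w''|(|w'|+1)}F(w'')\circ P(w').
\]
The two right sides agree because $S$ is cocommutative.

Our $\mV_{PSM}$, $E^\bullet$ and $O$ are called $\mV_{PSM,orig}$,
$E^\bullet_{norm}$ and $\tilde O$ in \cite{cfw}. There the operator
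$\lambda\mapsto\rd\circ\lambda$ is called $\nabla$, and the actions on
$VT^\bullet[v]$ and $T^\bullet[v]$ are called $L^{(0)}$ and $L^{(1)}$.
We shifted the degree of $E^\bullet$ by $d$ so that $F^*$ has degree
zero. The letter $u$ serves for both variables in \cite{cfw}. We keep
them apart, as in \cite{cafe}, because $F^*$ is not claimed to
intertwine $v$ and $u$. The differential on the target of $\mV_{PSM}$
is printed as $u\dv$ in \cite{cfw}. We follow \cite{cafe}, where it is
$\dv$; this is the one that matches the differential $\nabla+b+uB$ in
the theorem of \cite{cfw}.

\end{document}
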